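# SHORT PROOFS OF SYMMETRY AND RIGIDITY FOR OPTIMALLY DENSE PACKINGS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bowen, Holton, Radin and Sadun proved that an optimally dense packing of a Euclidean or hyperbolic space has cocompact symmetry group if it is unique up to congruence. They also classified, up to conjugacy, the fixed-sum spaces of modified binary tilings of the hyperbolic plane. We give simpler proofs of both results. For the first we superimpose two independent random packings. For the second we read off the horoballs of a typical tiling from its symmetry group.

Subject Classification: 52A40, 52C26, 52C23

## I. Introduction

Our subject is the symmetry of the densest packings of a space of constant curvature. In hyperbolic space even the meaning of "densest" is delicate, because much of the volume of a large ball lies near its boundary. Bowen and Radin [BoR1], [BoR2] dealt with this by optimizing over invariant measures on the space of packings. Within that formalism Bowen, Holton, Radin and Sadun [BHRS] asked when an optimum is unique, and how different families of optima can be told apart. Their paper has two principal results, and we reprove both in full.

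The first, Theorem 2 of [BHRS], says that an optimum which is unique up to congruence has cocompact symmetry group. The original argument uses the structure of the ends of a finite volume hyperbolic orbifold, together with Bowen's theorem [Bowe] that optimal measures are carried by completely saturated packings. Bowen's theorem in turn needs cocompact lattices with arbitrarily large fundamental domains, a Borel selection of best fillings for those domains, and an averaging argument. We use none of this. It is enough to know that an optimal packing has no large holes, and this follows in a few lines by filling the holes with bodies from an independent copy of the same random packing. A pigeonhole argument then finishes the proof.

The second, Theorems 5 and 8 of [BHRS], concerns tilings of the hyperbolic plane by modifications of Penrose's binary tile [Penr]. These are built on horoball packings with triangular or pentagonal gaps, and they fall into spaces indexed by a dyadic integer. The theorems determine which of these spaces are conjugate. The main difficulty is to show that a conjugacy cannot move the horoballs. In [BHRS] one first bounds the amount by which each horoball can grow or shrink, and then excludes any change. The last step uses congruences for triangles, and Rosen's continued fractions [Rose] for pentagons. We observe instead that the symmetry group of the horoball packing is the normalizer of the symmetry group of a typical tiling. Since a conjugacy preserves symmetry groups, it cannot move the horoballs. This treats triangles and pentagons together.

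Several ingredients are borrowed. From [BHRS] we take the tilings, the action on their dyadic indices, and the map which shifts all indices. Our Lemma 4 adapts their analysis of that map deep inside a horoball. They also compute the group we call $N$, in the triangular case (their Theorem 6), and use symmetries of degenerate tilings as a conjugacy invariant (their Theorem 10). The use of the circle at infinity to exclude invariant measures appears in [Bowe]. Thinning a random configuration by deleting overlaps is a familiar device [Mate], and our pigeonhole argument is the usual one behind the compactness criterion for lattices [Ragh, Ch. I]. No lemma or theorem of [BHRS] or [Bowe] is assumed below.

## II. The Formalism of Invariant Measures

Let $\mathbb X$ be $\mathbb E^n$ or $\mathbb H^n$, with origin $\mathcal O$, and let $G$ be its connected group of isometries. This group is unimodular. We write $B_r(p)$ for the closed ball of radius $r$ about $p$.

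Fix a finite collection $\mathcal B$ of "bodies", that is, compact connected sets with dense interior and boundary of volume zero. Let $d$ be the largest of their diameters. A "packing" is a family of congruent copies of these bodies with disjoint interiors. With the topology of convergence on compact sets, the packings form a compact metrizable space on which $G$ acts continuously.

**Definition 1.** The "density" $D(\mu)$ of a $G$-invariant probability measure $\mu$ on packings is the probability that $\mathcal O$ lies in a body. An ergodic $\mu$ is "optimally dense" if no invariant probability measure has larger density.

**Definition 2.** A packing $P$ is "generic" for $\mu$ if it lies in the support of $\mu$ and, for every continuous $f$ and every $p\in\mathbb X$, the Haar average of $f(gP)$ over $\{g: \operatorname{dist}(gp,p)<r\}$ tends to $\int f\,d\mu$ as $r\to\infty$. A packing is "optimally dense" if it is generic for an optimally dense measure.

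We need one fact about these notions, the pointwise ergodic theorem: *if $\mu$ is ergodic, then $\mu$-almost every packing is generic for $\mu$.* See [Wien] for $\mathbb E^n$, and [NeSt, Theorem 3] with [BoR2, Theorem 2] for $\mathbb H^n$.

## III. The Symmetry of a Unique Optimum

**Theorem 1** ([BHRS, Theorem 2]). Suppose all optimally dense packings of $\mathbb X$ by bodies from $\mathcal B$ are congruent to one packing. Then the symmetry group of that packing has a compact fundamental domain.

The proof uses two lemmas.

**Lemma 1.** If $\mu$ is optimally dense and $D(\mu)>0$, then every packing in the support of $\mu$ meets every closed ball of radius $d$.

Proof. Let $Z$ be the open set of packings which miss $B_d(\mathcal O)$. Choose packings $Q$ and $Q'$ independently with law $\mu$, and add to $Q$ every body of $Q'$ which is disjoint from all bodies of $Q$. The result is a random packing with invariant law. It covers $\mathcal O$ if $Q$ does. It also covers $\mathcal O$ if $Q\in Z$ and $Q'$ covers $\mathcal O$. These two events are disjoint, so its density is at least

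$$D(\mu)+\mu(Z)\,D(\mu).$$

Optimality forces $\mu(Z)=0$. Thus $Z$ is disjoint from the support of $\mu$, and the support is invariant. ∎

**Lemma 2.** There is a neighborhood $V$ of the identity in $G$ such that no $g\in V$, $g\neq1$, is a symmetry of a packing which meets every closed ball of radius $d$.

Proof. Choose $\epsilon>0$ so that every body contains an open ball of radius $\epsilon$. Let $V$ consist of the elements which move each point of $B_{5d}(\mathcal O)$ by less than $\epsilon$. Suppose $g\in V$ preserves such a packing.

If $\beta$ is one of its bodies and meets $B_{4d}(\mathcal O)$, then the interiors of $\beta$ and $g\beta$ overlap, so $g\beta=\beta$. Hence $g$ fixes the center of the smallest ball containing $\beta$, which is within $d$ of every point of $\beta$. It follows that every point of $B_{3d}(\mathcal O)$ is within $2d$ of a fixed point of $g$. But if $g\ne1$ its fixed points lie in a hyperplane, and $B_{3d}(\mathcal O)$ contains a point at distance at least $3d$ from that hyperplane. ∎

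Proof of Theorem 1. Let $\mu$ be an optimally dense measure. Almost every packing is generic for $\mu$, and so belongs to the given congruence class. That class consists of at most two $G$-orbits, so $\mu(GP)>0$ for some $P$ in the class and in the support of $\mu$. Let $\Gamma_P\subset G$ be its symmetry group. The empty packing has a transitive symmetry group, so we may assume $P$ is nonempty. The open set of packings having $\mathcal O$ interior to a body then meets the support, and so $D(\mu)>0$.

Take $V$ from Lemma 2, and a relatively compact open neighborhood $U$ of the identity with $U^{-1}U\subset V$. By the two lemmas $\Gamma_P$ is discrete, and for every $g\in G$ the map $u\mapsto ugP$ is injective on $U$. Lift $\mu$ to $G$ by setting

$$\tilde\mu(E)=\int \#\{g\in E: gP=Q\}\,d\mu(Q). \tag{1}$$

This measure is nonzero and left invariant, and $\tilde\mu(Ug)=\mu(UgP)\le 1$ for every $g$. It is therefore a Haar measure. Since $G$ is unimodular, all the sets $UgP$ have the same positive $\mu$-measure.

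Consequently there is a finite maximal disjoint family $Ug_1P,\dots,Ug_lP$ of such sets. Every $UgP$ meets one of them, so

$$G=\bigcup_{j=1}^l U^{-1}Ug_j\,\Gamma_P .$$

Thus $G/\Gamma_P$ is compact, and so is a Dirichlet domain for $\Gamma_P$. ∎

## IV. The Fixed-Sum Tilings of $\mathbb H^2$

We first recall the construction of [BHRS], in coordinates which cover both of its cases. Use the upper half plane, so that $G=\mathrm{PSL}(2,\mathbb R)$. Let $q$ be 3 or 5, put $\lambda=2\cos(\pi/q)$, and let $\Gamma$ be the Hecke group generated by

$$L(z)=z-\lambda,\qquad C(z)=1/(\lambda-z).$$

It is isomorphic to $(\mathbb Z/2)*(\mathbb Z/q)$, and $\mathbb H^2/\Gamma$ has area $\pi(1-2/q)$.

The images under $\Gamma$ of $H=\{\operatorname{Im}z\ge1\}$ form a horoball packing $\mathcal H$, whose symmetry group is $\Gamma$. Between the horoballs lie regular $q$-gons with horocyclic sides, which we call "gaps" and take to be closed. Joining gaps which share a vertex gives a tree. Let $\Delta$ be the gap whose top side runs from $i$ to $i+\lambda$. The map $C$ rotates $\Delta$ through $2\pi/q$.

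The tile is made from the "core" $[0,2\lambda]\times[1,2]$. Its lower edge carries two prongs, each being one of the $q$ congruent sectors of a gap. Its upper edge has a dent which fits a prong, and its vertical edges have a matching bump and dent.

For a dyadic integer $a\in\mathbb Z_2$, let $a_m\in\{0,\dots,2^m-1\}$ be its residue modulo $2^m$. We can fill $H$ with rows $m=1,2,\dots$ of tiles, row $m$ having the cores

$$\big[\lambda(2^mj-a_m),\ \lambda(2^m(j+1)-a_m)\big]\times\big[2^{m-1},2^m\big],\qquad j\in\mathbb Z. \tag{2}$$

We call $a$ the "index" of $H$ seen from $\Delta$. Seen from the next gap to the right, the index is $a+1$. Moving this picture by $G$ defines the index of any filled horoball, seen from any gap bordering it. If all the horoballs of $\mathcal H$ are filled, the prongs fill the gaps and we obtain a tiling.

Let $x=(x_1,\dots,x_q)$ be the indices seen from $\Delta$, listed clockwise starting with $H$. We require the corresponding list at the next gap to the right to be

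$$Lx=\begin{cases}(x_1+1,\ x_3,\ x_2-1), & q=3,\\ (x_1+1,\ x_5+k,\ x_4,\ x_3-k,\ x_2-1), & q=5,\end{cases} \tag{3}$$

and we impose the same rule at every gap and every horoball bordering it. Here $k$ is a fixed integer. For $q=3$ the rule says just that the sum of the indices is the same at all gaps. For $q=5$ it is the "$k$-rule" of [BHRS].

Under (3), crossing a vertex and crossing back restores the indices. Since the gaps form a tree, each $x\in\mathbb Z_2^q$ comes from exactly one tiling $T(x)$ on $\mathcal H$ which obeys the rule. The map $x\mapsto T(x)$ is continuous, because $x$ modulo $2^m$ determines the first $m$ rows of every horoball.

The formula $\gamma T(x)=T(\gamma x)$ defines an action of $\Gamma$ on $\mathbb Z_2^q$, in which $L$ acts by (3) and $C$ by a cyclic shift. So *every element of $\Gamma$ acts by a permutation of the coordinates followed by a translation*, and preserves the sum of the coordinates. Moreover

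$$gT(x)=g'T(x')\iff (g',x')=(g\gamma^{-1},\gamma x)\ \text{ for some }\gamma\in\Gamma. \tag{4}$$

For $w\in\mathbb Z_2$ put

$$K_w=\{x\in\mathbb Z_2^q: x_1+\dots+x_q=w\},\qquad \mathcal T_w^\circ=\{gT(x):g\in G,\ x\in K_w\}.$$

The "fixed-sum space" $\mathcal T_w$ is the closure of $\mathcal T^\circ_w$. To see what the closure adds, let $T_j\in\mathcal T_w^\circ$ converge to $T$, and let $r_j$ be the distance from $i$ to the nearest gap of $T_j$.

(a) If $r_j$ is bounded, we can write $T_j=g_jT(x^j)$ with $g_j$ bounded. Along a subsequence $g_j\to g$ and $x^j\to x$, so $T=gT(x)\in\mathcal T_w^\circ$.

(b) If $r_j\to\infty$, then larger and larger balls about $i$ lie within a single horoball of $T_j$. So the horocyclic edges of all the cores of $T$ are centered at one point at infinity. Such a tiling is called "degenerate".

The degenerate tilings form a closed invariant set disjoint from $\mathcal T_w^\circ$. Passing to subsequences, we see that $T$ is degenerate exactly when $r_j\to\infty$.

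**Theorem 2** ([BHRS, Theorems 4 and 7]). $\mathcal T_w$ has exactly one invariant probability measure $\mu_w$, and the degenerate tilings have $\mu_w$-measure zero.

Proof. By (3), $L^2$ acts as translation by $v=(2,-1,-1)$ or by $v=(2,k-1,-k,-k,k-1)$. Conjugating by powers of $C$, we find in $\Gamma$ the translations by the group $\Lambda\subset K_0$ generated by the cyclic shifts of $v$.

In every case $v$ has exactly two odd entries. As $q$ is prime, its shifts span modulo 2 all vectors with even sum, so $\Lambda+2K_0=K_0$. Iterating gives $\Lambda+2^mK_0=K_0$ for all $m$, so $\Lambda$ is dense in $K_0$. Hence *every $\Gamma$-orbit in $K_w$ is dense*, and the only $\Gamma$-invariant probability measure on $K_w$ is the translate $\kappa_w$ of Haar measure on $K_0$.

A degenerate tiling determines a point at infinity, continuously and equivariantly. The circle at infinity has no $G$-invariant probability measure, so degenerate tilings are null for every invariant probability measure on $\mathcal T_w$.

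By (4), $\mathcal T_w^\circ=(G\times K_w)/\Gamma$. An invariant probability measure on it lifts, as in (1), to a left invariant measure on $G\times K_w$. The lift is a product of Haar measure with a finite measure on $K_w$. The second factor is $\Gamma$-invariant by (4) and unimodularity, so it is a multiple of $\kappa_w$. Conversely, this product descends to a finite invariant measure because $\Gamma$ has finite covolume. ∎

A "topological conjugacy" is a $G$-equivariant homeomorphism. Two spaces are "almost conjugate" if they become topologically conjugate after removing invariant subsets which are null for all invariant probability measures. In the next theorem $q$ and $k$ are the same for both spaces.

**Theorem 3** ([BHRS, Theorems 5 and 8, Proposition 1]). For all $w,w'\in\mathbb Z_2$ the spaces $\mathcal T_w$ and $\mathcal T_{w'}$ are almost conjugate. They are topologically conjugate precisely when $w'-w\in q\mathbb Z$, and the conjugacy is then unique.

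Proof. Since $q$ is odd, $e=(w'-w)/q$ is a dyadic integer. Put $\mathbf e=(e,\dots,e)$ and define

$$\phi_e:\mathcal T_w^\circ\to\mathcal T_{w'}^\circ,\qquad \phi_e\big(gT(x)\big)=gT(x+\mathbf e).$$

Adding $\mathbf e$ commutes with permutations and translations, so $\phi_e$ is well defined by (4). It is equivariant, it is continuous by (a), and its inverse is $\phi_{-e}$. With Theorem 2 this proves almost conjugacy. The other assertions follow from two lemmas.

**Lemma 3.** Every topological conjugacy $\phi:\mathcal T_w\to\mathcal T_{w'}$ agrees with $\phi_e$ on $\mathcal T_w^\circ$.

**Lemma 4.** The map $\phi_e$ extends to a topological conjugacy if and only if $e\in\mathbb Z$.

Proof of Lemma 3. Let $N$ be the kernel of the action of $\Gamma$ on $\mathbb Z_2^q$. We claim that the normalizer $\Gamma'$ of $N$ in $G$ equals $\Gamma$.

The translations form an abelian subgroup of finite index in $\Gamma/N$, while $\Gamma$ contains a nonabelian free group. So $N$ is nonabelian. The normalizer of a nonabelian Fuchsian group is discrete [Kato, §2.3]. (An element of the normalizer close to the identity must commute with two given noncommuting elements, and only the identity does so.) Thus $\Gamma'$ is a discrete group containing $\Gamma$, and $\mathbb H^2/\Gamma'$ has finite area and at least one cusp.

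By the Gauss–Bonnet formula [Bear, §10.4], a quotient of genus $h$ with $s$ cusps and cone orders $m_j$ has area $2\pi\big(2h-2+s+\sum(1-1/m_j)\big)$. For $s\ge1$ the least positive value of this expression is $\pi/3$. The area of $\mathbb H^2/\Gamma$ is $\pi/3$ or $3\pi/5$, which is less than $2\pi/3$. So $\Gamma$ has index one in $\Gamma'$, as claimed.

An element of $\Gamma$ outside $N$ either is a nonzero translation, or permutes the coordinates nontrivially. Its fixed set in $K_w$ is therefore empty or a coset of a $\mathbb Z_2$-submodule of lower rank in $K_0$, and so is $\kappa_w$-null. Hence almost every $x\in K_w$ has stabilizer exactly $N$. For such $x$ we call the tilings $gT(x)$ "typical". They form an invariant set of full measure, and by (4) the symmetry group of $gT(x)$ is $gNg^{-1}$.

By Theorem 2, $\phi$ carries $\mu_w$ to $\mu_{w'}$, so some typical tiling has a typical image. After moving both by $G$ we have

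$$\phi\big(T(x)\big)=gT(x'),$$

where $x$ and $x'$ have stabilizer $N$. A tiling and its image have the same symmetry group, so $N=gNg^{-1}$, and the claim gives $g\in\Gamma$. Thus $\phi(T(x))$ lies in the compact $\Gamma$-invariant set $T(K_{w'})$. Since $\Gamma x$ is dense in $K_w$, it follows that $\phi$ maps all of $T(K_w)$ into $T(K_{w'})$.

Finally, $C$ has exactly one fixed point in $K_w$, namely $y=(w/q,\dots,w/q)$, and exactly one in $K_{w'}$, namely $y+\mathbf e$. Hence $\phi(T(y))=T(y+\mathbf e)$. So $\phi$ and $\phi_e$ agree on the orbit of $T(y)$, which is dense in $\mathcal T_w^\circ$. ∎

Proof of Lemma 4. Suppose $\phi_e$ has a continuous extension. Take $x\in K_w$ with $x_1=0$, and let $\delta(z)=z/2$. By (2), every row of $T(x)$ in $H$ has a core edge on the imaginary axis, so the tilings $\delta^mT(x)$ converge. Therefore the tilings $\delta^mT(x+\mathbf e)$ converge as well.

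In $\delta^mT(x+\mathbf e)$, the row between heights $1/2$ and $1$ has its vertical core edges at $\lambda(\mathbb Z-\theta_m)$, where $\theta_m=e_m/2^m$. So $\theta_m$ converges in $\mathbb R/\mathbb Z$. Since $2\theta_{m+1}\equiv\theta_m \pmod 1$, the limit is 0. But $\theta_m\in[1/4,3/4]$ whenever the digits of $2^{m-1}$ and $2^{m-2}$ in $e$ differ. So the digits of $e$ are eventually constant, which means that $e\in\mathbb Z$.

Conversely let $e\in\mathbb Z$, and extend $\phi_e$ by fixing every degenerate tiling. It suffices to show that if $T_j\in\mathcal T_w^\circ$ converge to a degenerate $T$, then $\phi_e(T_j)\to T$. The extension is then a continuous map into $\mathcal T_{w'}$, and the same argument for $-e$ supplies its inverse.

By (b) we can write $T_j=g_jT(x^j)$ with $\operatorname{Im}g_j^{-1}(i)\to\infty$. By (2), the tilings $T(x^j+\mathbf e)$ and $L^eT(x^j)$ fill $H$ in the same way. Hence $\phi_e(T_j)$ agrees with $p_jT_j$ on larger and larger balls about $i$, where $p_j=g_jL^eg_j^{-1}$. Now $L^e$ moves a point $z$ a distance at most $|e|\lambda/\operatorname{Im}z$, so $p_j\to1$. Therefore $\phi_e(T_j)\to T$. This proves the lemma, and with it Theorem 3. ∎

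## V. Summary

Theorem 1 has been reduced to the absence of large holes, which comes from a single comparison of densities. Its proof used uniqueness only to find an orbit of positive measure. So it also shows that a problem with at most countably many optimally dense packings, up to congruence, has an optimum with cocompact symmetry group.

For the fixed-sum tilings, the symmetry group of a typical tiling determines its horoballs, and one tiling with $q$-fold rotational symmetry then determines the entire conjugacy. The only candidate is the shift of all indices by $(w'-w)/q$. It is continuous at the degenerate tilings exactly when that number is an ordinary integer.
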